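\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)}}
\usepackage[colorlinks, linktocpage, citecolor=blue, linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
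\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{On actions of Cremona groups in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Urech classified the rational actions of $\PGL_{n+1}(\C)$ on varieties of
dimension $n+1$, determined which of them extend to the Cremona group $\Cr_n$,
and showed that the extension is unique on the subgroup generated by linear and
monomial maps. We give a short proof of this theorem. The classification comes
from a dimension count in $\mathfrak{sl}_{n+1}(\C)$. The statements about
extensions come from the vector fields of two one-parameter subgroups of
$\Cr_n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{Cremona groups}
All varieties are irreducible and defined over $\C$, and $n\geq 2$ is an
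integer. We write $\Bir(M)$ for the group of birational self-maps of a variety
$M$ and
\[
\Cr_n:=\Bir(\p^n)
\]
for the \emph{Cremona group}. Homomorphisms from a given group to $\Bir(M)$ and
to $\Bir(N)$ are \emph{conjugate} if some birational map $M\dashrightarrow N$
transforms one into the other. The subject of this note is the main
classification theorem of Urech's paper \cite{Ure}, which describes the
algebraic actions of $\Cr_n$ in dimension $n+1$.

\subsection{Notation and subgroups of $\Cr_n$}
We use coordinates $x=(x_1,\dots,x_n)=[1:x_1:\dots:x_n]$ on $\A^n\subset\p^n$,
with origin $o$ and standard basis $e_1,\dots,e_n$. The simple group
$G:=\PGL_{n+1}(\C)$ contains $\GL_n(\C)$, the group $U$ of translations
$t_a\colon x\mapsto x+a$, and the group $R\simeq\C^n$ of maps
\[
x\mapsto \frac{x}{1+\xi(x)},\qquad \xi\text{ a linear form.}
\]
The stabilizer of $o$ is $P=\GL_n(\C)\ltimes R$, and the projection
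$P\to\GL_n(\C)$ is the differential at $o$. Modulo inner automorphisms, the
only non-trivial algebraic automorphism of $G$ is
$\alpha\colon g\mapsto{}^tg^{-1}$. It exchanges $U$ and $R$.

Let $\W_n\simeq\GL_n(\Z)$ be the group of birational monomial maps and put
\[
\HH_n:=\langle G,\W_n\rangle\subset\Cr_n.
\]
The Noether--Castelnuovo theorem gives $\HH_2=\Cr_2$. A homomorphism from $G$,
$\HH_n$ or $\Cr_n$ to $\Bir(M)$ is \emph{algebraic} if its restriction to $G$
is an algebraic family of birational maps (see Section~\ref{sec:alg}).

\subsection{Previous results}
Cantat \cite{Can} proved that $G$ has no non-trivial action by birational maps
in dimension less than $n$, and he determined the actions in dimension $n$. The
regular actions of $\SL_{n+1}(\C)$ on smooth complete varieties of dimension
$n+1$ were classified by Mabuchi \cite{Mab}, starting from Dynkin's work on
subgroups; see also \cite{And} and \cite{CZ}.

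The proof in \cite{Ure} takes this biregular classification as given. It
obtains the conjugacy classes of $G$-actions from the automorphism groups of
the varieties and a computation in group cohomology. It then solves the
extension problem for each family separately, using Cantat's theorem, the
conjugacy of tori in Cremona groups, tetrahedral line complexes, and relations
found by Blanc and Hed\'en \cite{BH}. We know of no other proof. The one given
here uses none of these results.

\subsection{Algebraic embeddings in codimension 1}
Let $\rho$ be a regular action of $\GL_n(\C)$ on a smooth projective curve $C$.
By the chain rule,
\begin{equation}\label{eq:model}
\Psi_\rho(f)(x,u):=\bigl(f(x),\,\rho(df_x)u\bigr)
\end{equation}
defines an algebraic embedding $\Psi_\rho\colon\Cr_n\to\Bir(\A^n\times C)$.
This is the usual action on a bundle associated with the frame bundle. We
denote its restriction to $G$ by $\varphi_\rho$. The next four examples are
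those of \cite{Ure}, and the first three have the form \eqref{eq:model}.

\begin{example}\label{ex:C}
If $\rho$ is trivial, we get the action on the first factor of $\p^n\times C$.
We write $\Psi_C$ and $\varphi_C$. The curve $C=\p^1$ is allowed.
\end{example}

\begin{example}\label{ex:l}
Let $l\geq1$, $C=\p^1$ and $\rho(A)u=\det(A)^l\,u$. Taking $1/u$ as a fiber
coordinate, we get the natural action on the total space of
$K_{\p^n}^{\otimes l}$. We write $\Psi_l$ and $\varphi_l$.
\end{example}

\begin{example}\label{ex:B}
Let $n=2$, $C=\p^1$, and let $\rho\colon\GL_2(\C)\to\PGL_2(\C)$ be the
projection. We get the natural action on $\p(T\p^2)$, the variety of complete
flags in $\C^3$. We write $\Psi_B$ and $\varphi_B$.
\end{example}

\begin{example}\label{ex:G}
For $n=3$, let $\varphi_\GG$ be the action of $G$ on the four-dimensional
Grassmannian $\GG(1,3)$ of lines in $\p^3$.
\end{example}

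\begin{theorem}[{\cite[Theorems 1.11 and 4.1]{Ure}}]\label{thm:main}
Let $M$ be a variety of dimension $n+1$, where $n\geq2$, and let
$\varphi\colon\PGL_{n+1}(\C)\to\Bir(M)$ be a non-trivial algebraic
homomorphism.
\begin{enumerate}
\item The homomorphism $\varphi$ is conjugate to exactly one entry of the table
\begin{equation}\label{eq:table}
\begin{array}{lll}
\varphi_C, & \varphi_l, & \varphi_B\ \ (n=2),\\[2pt]
\varphi_C\circ\alpha,\qquad & \varphi_l\circ\alpha,\qquad
& \varphi_\GG\ \ (n=3),
\end{array}
\end{equation}
where $l\geq1$ and $C$ runs through the smooth projective curves up to
isomorphism.
\item The entries of the first row extend to $\Cr_n$. Those of the second row
do not even extend to $\HH_n$.
\item There is at most one extension of $\varphi$ to a homomorphism
$\HH_n\to\Bir(M)$.
\end{enumerate}
In particular, unless $\varphi$ is conjugate to $\varphi_\GG$, there is an
algebraic automorphism $\beta$ of $G$ such that $\varphi\circ\beta$ extends to
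$\Cr_n$. This homomorphism $\varphi\circ\beta$ is unique up to conjugation, and
all its extensions agree on $\HH_n$.
\end{theorem}

\begin{remark}\label{rem:dual}
For the standard bilinear form on $\C^{n+1}$ and any subspace $V$ we have
$(gV)^\perp=\alpha(g)V^\perp$. Hence $V\mapsto V^\perp$ conjugates $\varphi_B$
to $\varphi_B\circ\alpha$ and $\varphi_\GG$ to $\varphi_\GG\circ\alpha$. So for
$\varphi_B$ every $\beta$ works, whereas in the first two columns of
\eqref{eq:table} the automorphism $\beta$ itself is unique modulo inner
automorphisms. This corrects Lemma~5.4 in the arXiv version of \cite{Ure},
which asserts that $\varphi_B\circ\alpha$ does not extend. The first assertion
of Theorem~1.11 there is to be read up to $\alpha$ and with the Grassmannian
included, as in Theorem~4.1 of that paper.
\end{remark}

\begin{corollary}\label{cor:main}
If $\dim(M)=n+1$, every non-trivial algebraic homomorphism $\HH_n\to\Bir(M)$ is
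conjugate to the restriction of exactly one of $\Psi_C$, $\Psi_l$, $\Psi_B$.
For $n=2$ this classifies the algebraic actions of $\Cr_2$ on threefolds.
\end{corollary}

Part (1) of Theorem~\ref{thm:main} is proved in Section~\ref{sec:pgl}. Like
Mabuchi, we begin with stabilizers, but a dimension count replaces Dynkin's
results and no completions have to be studied. Parts (2) and (3) are proved in
Section~\ref{sec:ext}. There we generate $\HH_n$ by $G$ and two conjugates of a
one-parameter group of translations, so that an extension of $\varphi$ is
determined by two rational vector fields. One Lie bracket excludes the whole
second row of \eqref{eq:table}. For uniqueness, we show that the vector fields
of two extensions differ by translation invariant fields, which have the wrong
weight under homotheties. A single action, $\varphi_1$ for $n=2$, needs one
more bracket. The relations in $\Cr_n$ that we use are checked in the Appendix.

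Two of the devices are classical. The ideal $\m+[\m,\m]$ in
Lemma~\ref{lem:lie} comes from the theory of reductive homogeneous spaces.
Recovering a vector field from its behavior under the affine group is standard
in the study of Lie algebras of polynomial vector fields; compare \cite{Bav}
and \cite{KR}.

\section{Algebraic homomorphisms}\label{sec:alg}

This section collects the general facts that we need about families of
birational maps.

\subsection{Regularization}
An \emph{algebraic family} $(f_s)_{s\in S}$ in $\Bir(M)$, parametrized by a
variety $S$, is given by a birational map $(s,m)\mapsto(s,f_s(m))$ of
$S\times M$ that is an isomorphism between two open subsets, each of which
surjects onto $S$.

\begin{theorem}[\cite{Wei}, \cite{Sum}]\label{thm:weil}
Let $K$ be a connected linear algebraic group. A homomorphism $K\to\Bir(M)$
that is an algebraic family is conjugate to a regular action of $K$ on a normal
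projective variety.
\end{theorem}

\subsection{One-parameter subgroups}\label{sec:fields}
Let $(f_s)$ be an algebraic family parametrized by an open neighborhood of
$0\in\A^1$, with $f_0=\id$. Its \emph{derivative}
$X=\frac{d}{ds}\big|_{s=0}f_s$ is a rational vector field on $M$. The
derivative of a product of two such families is the sum of their derivatives.
For $h\in\Bir(M)$, the derivative of $h^{-1}f_sh$ is the pull-back $h^*X$.

Suppose that $s\mapsto f_s$ is a homomorphism $(\C,+)\to\Bir(M)$. For small $s$,
the map $f_s$ is then the flow of $X$ in an analytic neighborhood of a general
point. A birational map is determined by its restriction to such a
neighborhood, and the small values of $s$ generate $\C$. Hence \emph{a
one-parameter group is determined by its derivative, and two one-parameter
groups commute if and only if the bracket of their derivatives is zero}.

\section{$\PGL_{n+1}(\C)$-actions in codimension 1}\label{sec:pgl}

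Here we prove part (1) of Theorem~\ref{thm:main}.

\subsection{Subalgebras of small codimension}
Let $\g=\mathfrak{sl}_{n+1}(\C)$ be the Lie algebra of $G$. We use two textbook
facts. A subalgebra of $\g$ that acts irreducibly on $\C^{n+1}$ is semisimple
\cite[\S19.1]{Hum}, and finite-dimensional representations of a semisimple Lie
algebra are completely reducible \cite[\S6.3]{Hum}.

\begin{lemma}\label{lem:lie}
Let $\h\subsetneq\g$ be a subalgebra of codimension at most $n+1$. Then there
is an integer $k$, with $k\in\{1,n\}$ or $(n,k)=(3,2)$, such that $\h$
preserves exactly one $k$-dimensional subspace of $\C^{n+1}$.
\end{lemma}

\begin{proof}
Suppose that $\h$ acts irreducibly. Then $\g=\h\oplus\m$ with $\m\neq0$ and
$[\h,\m]\subset\m$. The subspace $\m+[\m,\m]$ is stable under $\h$ by the
Jacobi identity, and it is stable under $\m$ because it contains $[\m,\g]$. It
is therefore a non-zero ideal, so it equals $\g$. Since $\dim\m\leq n+1$, we
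get
\[
n(n+2)=\dim\g\leq(n+1)+\binom{n+1}{2}=\frac{(n+1)(n+2)}{2},
\]
which is false for $n\geq2$.

So $\h$ preserves a subspace $V$ of some dimension $k$ with $1\leq k\leq n$.
The stabilizer of $V$ has codimension $k(n+1-k)$, which must be at most $n+1$.
This leaves the stated values of $k$. If $k\in\{1,n\}$, then $V$ is unique,
because the common stabilizer of two points or of two hyperplanes of $\p^n$ has
codimension $2n>n+1$. If $(n,k)=(3,2)$, then $\h$ is the full stabilizer of
$V$, which preserves no other plane.
\end{proof}

\subsection{Classification of the actions}

\begin{proposition}\label{prop:class}
If $\dim(M)=n+1$, every non-trivial algebraic homomorphism
$\varphi\colon G\to\Bir(M)$ is conjugate to an entry of \eqref{eq:table}.
\end{proposition}

\begin{proof}
By Remark~\ref{rem:dual} we are free to replace $\varphi$ by
$\varphi\circ\alpha$.

\emph{Step 1: a map to a Grassmannian.}
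By Theorem~\ref{thm:weil} we may assume that $G$ acts regularly. After passing
to an invariant open subset, $M$ is smooth and all orbits have the same
positive dimension. The Lie algebras $\g_m$ of the stabilizers then form a
subbundle of $M\times\g$. Let $\Gr_k$ be the Grassmannian of $k$-dimensional
subspaces of $\C^{n+1}$. The set
\[
I_k:=\{(m,V)\in M\times\Gr_k\mid \g_mV\subset V\},\qquad 1\leq k\leq n,
\]
is closed and $G$-invariant, and its projection to $M$ is proper. By
Lemma~\ref{lem:lie} and its proof, these projections are injective, their
images cover $M$, and $I_k$ is empty unless $k$ is as in the lemma. As $M$ is
irreducible, one projection $I_k\to M$ is bijective. It is then a
homeomorphism, and it is birational because the characteristic is zero.
Replacing $M$ by $I_k$, we obtain an equivariant morphism
$\pi\colon M\to\Gr_k$.

If $(n,k)=(3,2)$, every orbit surjects onto $\GG(1,3)$ and is therefore open,
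so $M$ is a single orbit. The stabilizer of $m$ has finite index in the
stabilizer of $\pi(m)$, which is connected. Thus $\pi$ is an isomorphism and
$\varphi$ is conjugate to $\varphi_\GG$. In the other cases we may assume,
after composing with $\alpha$ if $k=n$, that $\pi$ maps to $\p^n$ with its
standard action.

\emph{Step 2: the fiber.}
Let $F=\pi^{-1}(o)$. The map
\[
\A^n\times F\to\pi^{-1}(\A^n),\qquad (x,u)\mapsto t_x\cdot u,
\]
is an isomorphism, with inverse $m\mapsto(\pi(m),t_{-\pi(m)}\cdot m)$. In
particular, $F$ is an irreducible curve. In these coordinates $g\in G$ acts by
\begin{equation}\label{eq:induced}
(x,u)\mapsto\bigl(g(x),\,(t_{-g(x)}\,g\,t_x)\cdot u\bigr).
\end{equation}
Here $t_{-g(x)}\,g\,t_x$ lies in $P$, and its differential at $o$ is $dg_x$.

By Theorem~\ref{thm:weil}, the action of $P$ on $F$ induces a regular action
$\rho$ on the smooth projective model $C$ of $F$. If $\rho$ is trivial, then
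\eqref{eq:induced} is $\varphi_C$. Otherwise $C=\p^1$, since $P$ is a rational
variety. The unipotent group $\rho(R)\subset\PGL_2(\C)$ has dimension at most
$1<n$, so $\ker(\rho)$ contains a non-trivial element of $R$. All such elements
are conjugate under $\GL_n(\C)$, hence $R\subset\ker(\rho)$. So $\rho$ factors
through $\GL_n(\C)$, and \eqref{eq:induced} is $\varphi_\rho$.

If $\rho$ is trivial on $\SL_n(\C)$, it factors through the determinant. In a
suitable coordinate on $\p^1$ we then have $\rho(A)u=\det(A)^lu$ with $l\geq1$,
which gives $\varphi_l$. If not, then $n=2$ for dimension reasons, and
$\rho|_{\SL_2(\C)}$ is conjugate to the projection onto $\PGL_2(\C)$. The
images of the scalar matrices centralize $\PGL_2(\C)$, so they are trivial.
This gives $\varphi_B$.
\end{proof}

\subsection{Non conjugacy}
The translations distinguish the two rows of \eqref{eq:table}.

\begin{lemma}\label{lem:rows}
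A general $U$-orbit has dimension $n$ for the entries of the first row of
\eqref{eq:table}, and dimension less than $n$ for those of the second row.
\end{lemma}

\begin{proof}
In the first row, $t_a$ acts by $(x,u)\mapsto(x+a,u)$. For $\varphi_\GG$, note
that a line in $\A^3$ is preserved by the translations in its own direction.
For $\varphi_C\circ\alpha$ and $\varphi_l\circ\alpha$ we have to consider the
action of $R=\alpha(U)$ through $\varphi_C$ and $\varphi_l$. Given $p\in\A^n$,
the elements of $R$ with $\xi(p)=0$ form a group of positive dimension. They
fix $p$, and their differential $v\mapsto v-\xi(v)p$ at $p$ has determinant
$1$. Hence they fix every point $(p,u)$.
\end{proof}

A birational map that conjugates two regular actions is an isomorphism between
invariant open subsets. So it preserves the stabilizers of general points. For
$\varphi_C$ this stabilizer has codimension $n$ in $G$, and $\C(C)$ is the
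field of $G$-invariant functions. For $\varphi_B$ and $\varphi_\GG$ it has
codimension $n+1$ and rank $n$. For $\varphi_l$ it is isomorphic to
$\{A\mid\det(A)^l=1\}\ltimes R$, which has codimension $n+1$, rank $n-1$ and
$l$ connected components. These data do not change under $\alpha$, and they
separate the entries within each row. Together with
Proposition~\ref{prop:class} and Lemma~\ref{lem:rows}, this proves part (1) of
Theorem~\ref{thm:main}.

\section{Extension to $\Cr_n$}\label{sec:ext}

For $k\in\{1,2\}$ and $s\in\C$ define
\begin{align*}
\iota_k&:=\Bigl(\frac1{x_1},\frac{x_2}{x_1},\dots,\frac{x_k}{x_1},
x_{k+1},\dots,x_n\Bigr),\\
r_k(s)&:=\iota_k\,t_{se_1}\,\iota_k
=\Bigl(\frac{x_1}{1+sx_1},\dots,\frac{x_k}{1+sx_1},x_{k+1},\dots,x_n\Bigr).
\end{align*}
Thus $\iota_k$ is an involution in $\W_n$ that changes only the first $k$
coordinates. By Lemma~\ref{lem:gen}, the group $\HH_n$ is generated by $G$ and
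the one-parameter groups $r_1$ and $r_2$.

Let $\psi\colon\HH_n\to\Bir(M)$ be an algebraic homomorphism and
$\varphi=\psi|_G$. Then
\[
\psi(r_k(s))=\psi(\iota_k)\,\varphi(t_{se_1})\,\psi(\iota_k)
\]
is an algebraic family, although $\psi$ is assumed algebraic only on $G$. We
denote by $X_i$ the derivative of $\varphi(t_{se_i})$ and by
$Y_k=\psi(\iota_k)^*X_1$ the derivative of $\psi(r_k(s))$.

\subsection{An obstruction}
In the next statement $M$ may have any dimension.

\begin{proposition}\label{prop:obstruction}
If a non-trivial algebraic homomorphism $\varphi\colon G\to\Bir(M)$ extends to
a homomorphism $\psi\colon\HH_n\to\Bir(M)$, then a general $U$-orbit has
dimension $n$.
\end{proposition}

\begin{proof}
The maps $t_{se_1}$ and $r_1(s)$ generate the group $S\simeq\PGL_2(\C)$ of
M\"obius transformations in the variable $x_1$. Since $G$ is simple, $\psi$ is
injective on the translations. Since $S$ is simple, $\psi$ is then injective on
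$S$. As $S$ is not abelian,
\[
[X_1,Y_1]\neq0.
\]
The group $S$ contains $\iota_1$ and commutes with $t_{se_j}$ for $j\geq2$.
Hence
\[
\psi(\iota_1)^*X_j=X_j\quad\text{and}\quad[X_j,X_1]=[X_j,Y_1]=0
\qquad(j\geq2).
\]

Suppose that a general $U$-orbit has dimension less than $n$. Then the
commuting fields $X_1,\dots,X_n$ are linearly dependent over $\C(M)$. They are
permuted by the images of the permutation matrices, so $X_1$ lies in the span
of the others. Choose a basis $(X_j)_{j\in J}$ of that span, with
$J\subset\{2,\dots,n\}$. Writing $X_1$ in this basis and pulling back by
$\psi(\iota_1)$, we get
\[
X_1=\sum_{j\in J}f_jX_j,\qquad Y_1=\sum_{j\in J}h_jX_j,
\qquad f_j,h_j\in\C(M).
\]
Both fields commute with $X_i$ for $i\in J$, so $X_i(f_j)=X_i(h_j)=0$ for all
$i,j\in J$. It follows that $[X_1,Y_1]=0$, a contradiction.
\end{proof}

\subsection{Uniqueness of the extension}

\begin{proposition}\label{prop:unique}
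Let $\rho$ be as in Example~\ref{ex:C}, \ref{ex:l} or \ref{ex:B}. A
homomorphism $\psi\colon\HH_n\to\Bir(\A^n\times C)$ that extends
$\varphi=\varphi_\rho$ is the restriction of $\Psi_\rho$.
\end{proposition}

\begin{proof}
Fix $k\in\{1,2\}$. Let $Y_k$ and $Y_k^0$ be the derivatives of $\psi(r_k(s))$
and $\Psi_\rho(r_k(s))$, and put $\Delta=Y_k-Y_k^0$. By Lemma~\ref{lem:gen}
and Section~\ref{sec:fields}, it suffices to show that $\Delta=0$.

Apply $\psi$ and $\Psi_\rho$ to relation (1) of Lemma~\ref{lem:rel} and
differentiate at $s=0$. This gives
\[
\varphi(t_a)^*Y_k=Z+Y_k,\qquad\varphi(t_a)^*Y_k^0=Z+Y_k^0,
\]
where in both equations $Z$ is the derivative of $\varphi(g_s)$. So $\Delta$ is
invariant under all maps $(x,u)\mapsto(x+a,u)$. In other words,
\[
\Delta=\sum_{i=1}^nb_i(u)\,\partial_{x_i}+\eta,
\]
where $b_i\in\C(C)$ and $\eta$ is a rational vector field on $C$.

In the same way, relation (2) gives $\varphi(\delta)^*\Delta=\delta_1\Delta$
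for every diagonal map $\delta=(\delta_1x_1,\dots,\delta_nx_n)$. Since
$\varphi(\delta)(x,u)=(\delta(x),\rho(\delta)u)$, this reads
\begin{equation}\label{eq:weights}
b_i(\rho(\delta)u)=\delta_1\delta_i\,b_i(u),\qquad
\rho(\delta)^*\eta=\delta_1\,\eta.
\end{equation}
If $\ker(\rho)$ contains a homothety of ratio $\lambda$ with $\lambda^2\neq1$,
then $b_i=\lambda^2b_i$ and $\eta=\lambda\eta$, so $\Delta=0$. In
Examples~\ref{ex:C} and \ref{ex:B} we can take $\lambda=2$. In
Example~\ref{ex:l} we can take a primitive $nl$-th root of unity, unless
$nl=2$.

There remains the case $n=2$, $\rho(A)u=\det(A)u$. Here $r_2(s)\in G$, so we
only have to treat $k=1$. Equation \eqref{eq:weights} for
$\delta=(2x_1,x_2/2)$ gives $b_1=0$ and $\eta=0$. For
$\delta=(x_1,\lambda x_2)$ it gives $b_2(\lambda u)=\lambda b_2(u)$, so
$b_2=cu$ with $c\in\C$. The Jacobian determinant of $r_1(s)$ is
$(1+sx_1)^{-2}$, and therefore
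\[
Y_1=-x_1^2\,\partial_{x_1}-2x_1u\,\partial_u+cu\,\partial_{x_2}.
\]
The involution $\tau=(x_2,x_1)\in G$ acts by
$(x_1,x_2,u)\mapsto(x_2,x_1,-u)$. Hence the derivative of
$\psi(\tau r_1(s)\tau)$ is
\[
Y'=-x_2^2\,\partial_{x_2}-2x_2u\,\partial_u-cu\,\partial_{x_1}.
\]
The groups $r_1$ and $\tau r_1\tau$ act on different variables, so they
commute. Thus
\[
0=[Y_1,Y'](u)=Y_1(-2x_2u)-Y'(-2x_1u)=-4cu^2.
\]
We conclude that $c=0$ and $\Delta=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}
Part (1) of the theorem was proved in Section~\ref{sec:pgl}. Formula
\eqref{eq:model} extends the entries of the first row of \eqref{eq:table} to
$\Cr_n$. Those of the second row do not extend to $\HH_n$, by
Lemma~\ref{lem:rows} and Proposition~\ref{prop:obstruction}. This is part (2),
and part (3) now follows from Proposition~\ref{prop:unique}. The final
assertion follows from (1)--(3) and Remark~\ref{rem:dual}, because
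$\varphi\circ\beta$ is always conjugate to $\varphi$ or to
$\varphi\circ\alpha$.

The maps $r_k(s)$ are conjugate in $\HH_n$ to elements of $G$. By
Lemma~\ref{lem:gen}, a non-trivial homomorphism defined on $\HH_n$ is therefore
non-trivial on $G$. So the corollary follows from the theorem. \qed

\appendix
\section{Relations and generators}

The maps $\iota_k$ and $r_k(s)$, for $k\in\{1,2\}$, are those defined at the
beginning of Section~\ref{sec:ext}.

\begin{lemma}\label{lem:rel}
The maps $r_k(s)$ satisfy the following relations.
\begin{enumerate}
\item For each $a\in\C^n$ there is an algebraic family of affine maps
$g_s\in G$, defined for $1+sa_1\neq0$, such that $g_0=\id$ and
\[
t_a^{-1}\,r_k(s)\,t_a=g_s\,r_k\Bigl(\frac{s}{1+sa_1}\Bigr).
\]
\item For each diagonal map $\delta=(\delta_1x_1,\dots,\delta_nx_n)$ we have
$\delta^{-1}r_k(s)\delta=r_k(\delta_1s)$.
\end{enumerate}
\end{lemma}

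\begin{proof}
Relation (2) is immediate from the formula for $r_k(s)$. For (1), put
$q=1+sa_1$, $s'=s/q$ and $y=r_k(s')(x)$, so that $1/(1+s'x_1)=1-s'y_1$. For
$i\leq k$, the $i$-th coordinate of $t_a^{-1}r_k(s)t_a(x)$ is
\[
\frac{x_i+a_i}{q\,(1+s'x_1)}-a_i=\frac{y_i+a_i(1-s'y_1)}{q}-a_i.
\]
For $i>k$ it is $x_i=y_i$. These expressions are affine in $y$ and reduce to
$y_i$ at $s=0$. They define $g_s$.
\end{proof}

\begin{lemma}\label{lem:gen}
The group $G$ and the maps $r_1(s)$, $r_2(s)$, $s\in\C$, generate $\HH_n$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\HH_n$ be the group they generate. We have
\[
t_{e_1}\,r_k(-1)\,t_{e_1}
=(-x_1,\dots,-x_k,x_{k+1},\dots,x_n)\circ\iota_k.
\]
So $\Gamma$ contains $\iota_1$ and $\iota_2$, and hence
$\iota_1\iota_2=(x_1,x_2/x_1,x_3,\dots,x_n)$. This monomial map corresponds to
an elementary matrix. Its conjugates by permutation matrices generate
$\SL_n(\Z)$, and a transposition has determinant $-1$. The permutations of the
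coordinates lie in $G$, so $\W_n\subset\Gamma$.
\end{proof}

\begin{thebibliography}{Hum72}

\bibitem[And01]{And}
M.~Andreatta, \emph{Actions of linear algebraic groups on projective manifolds
and minimal model program}, Osaka J. Math. \textbf{38} (2001), no.~1, 151--166.

\bibitem[Bav13]{Bav}
V.~V. Bavula, \emph{The group of automorphisms of the Lie algebra of
derivations of a polynomial algebra}, arXiv:1304.3836 (2013).

\bibitem[BH15]{BH}
J.~Blanc and I.~Hed\'en, \emph{The group of Cremona transformations generated
by linear maps and the standard involution}, Ann. Inst. Fourier (Grenoble)
\textbf{65} (2015), no.~6, 2641--2680.

\bibitem[Can14]{Can}
S.~Cantat, \emph{Morphisms between Cremona groups, and characterization of
rational varieties}, Compos. Math. \textbf{150} (2014), no.~7, 1107--1124.

\bibitem[CZ12]{CZ}
S.~Cantat and A.~Zeghib, \emph{Holomorphic actions, Kummer examples, and Zimmer
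program}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{45} (2012), no.~3,
447--489.

\bibitem[Hum72]{Hum}
J.~E. Humphreys, \emph{Introduction to Lie algebras and representation theory},
Graduate Texts in Mathematics, vol.~9, Springer-Verlag, New York, 1972.

\bibitem[KR17]{KR}
H.~Kraft and A.~Regeta, \emph{Automorphisms of the Lie algebra of vector fields
on affine $n$-space}, J. Eur. Math. Soc. \textbf{19} (2017), no.~5, 1577--1588.

\bibitem[Mab79]{Mab}
T.~Mabuchi, \emph{On the classification of essentially effective
$\mathrm{SL}(n;\mathbf{C})$-actions on algebraic $n$-folds}, Osaka J. Math.
\textbf{16} (1979), no.~3, 745--758.

\bibitem[Sum74]{Sum}
H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14}
(1974), 1--28.

\bibitem[Ure18]{Ure}
C.~Urech, \emph{On homomorphisms between Cremona groups}, Ann. Inst. Fourier
(Grenoble) \textbf{68} (2018), no.~1, 53--100. Statements and their numbers are
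quoted from the version of March 2016, arXiv:1603.03294.

\bibitem[Wei55]{Wei}
A.~Weil, \emph{On algebraic groups of transformations}, Amer. J. Math.
\textbf{77} (1955), 355--391.

\end{thebibliography}
\end{document}
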